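\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bq}{\mathbf q}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\title[Stability of pyramidal relative equilibria]{On the stability of pyramidal relative equilibria in the positively curved $(n+1)$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pyramidal relative equilibrium on the sphere consists of a mass at the pole and a rotating regular $n$-gon of equal masses at height $z$. Earlier theorems on its spectral stability concern $n=3$, near limit values of the parameters. We give an explicit criterion valid for all $n\ge3$, all masses, all heights, and spheres of any dimension. For every $n$ we find the intervals of heights at which a heavy pole makes the ring stable; they exist exactly when $n\ne4$. We also determine the stable orbits near the equator, obtain the sharp spherical form of Maxwell's mass threshold for large $n$, and describe the stable tetrahedral orbits with arbitrary masses for $-1/3\le z\le3/4$.
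\end{abstract}

\maketitle

\section{Introduction}

We study $n+1$ point masses that move on the unit sphere under the cotangent potential, the usual counterpart of Newton's potential in constant positive curvature, \cite{DPS}. In a pyramidal orbit, a body of mass $\Gamma m$ rests at the north pole, while $n$ bodies of mass $m$ form a regular polygon that rotates at height $z$. We ask for which $n$, $\Gamma$, and $z$ this motion is spectrally stable.

In the plane this is Maxwell's model of Saturn's ring, \cite{Max}. He found that, for large $n$, stability requires $\Gamma$ to exceed about $0.435\,n^3$. Moeckel proved that a sufficiently heavy centre makes the ring stable if and only if $n\ge7$, \cite{Moe}; see also \cite{Rob}, \cite{VK}. On the sphere, Mart\'inez and Sim\'o settled the case of three equal masses with no polar body, \cite{MS}. Polygons without a polar body were later studied by Stoica, \cite{Sto}, Yu and Zhu, \cite{YZ}, and Hern\'andez-Gardu\~no, P\'erez-Chavela, and Zhu, \cite{HPZ}.

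The work closest to ours is that of Diacu, Mart\'inez, P\'erez-Chavela, and Sim\'o on the tetrahedral case $n=3$, \cite{DMPS}. Their main theorem describes stability near $\Gamma=0$, $\Gamma=\infty$, and $z=0$. It rests on large symbolic computations, and the other parameter values are explored numerically. They propose as open problems the extensions to $n>3$ and to $\Sp^3$. We know of no later treatment of these questions.

We decompose the linearized equations into Fourier modes. This device goes back to Maxwell and has been used for vortex rings on the sphere, \cite{LMR}. In our problem, the potential of the mode coupled to the pole turns out to be a combination of just two squares. This yields a short quintic, of the same form for every $n$, which can be studied by hand. The answers differ from the planar ones. A heavy pole can stabilize three, five, or six bodies, but not four. The height $z=1/2$ is a sharp barrier for large rings, and below it only odd polygons close to the equator can be stable.

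Section 2 introduces the orbits and reduces the problem on $\Sp^d$ to that on $\Sp^2$. Section 3 factors the characteristic polynomial. Section 4 treats, for every $n$, extreme mass ratios and rings near the equator, and then lets $n\to\infty$. Section 5 contains further results for arbitrary masses and collects everything in Theorem \ref{main}. The last section says what remains open.

\section{Pyramidal orbits in $\Sp^2$}

The positions $\bq_0,\dots,\bq_n$ are unit vectors that obey
\begin{equation}\label{motion}
\ddot\bq_i=\sum_{j\ne i}\frac{m_j(\bq_j-c_{ij}\bq_i)}{(1-c_{ij}^2)^{3/2}}-|\dot\bq_i|^2\bq_i,\qquad c_{ij}=\bq_i\cdot\bq_j.
\end{equation}
The Lagrangian is $\frac12\sum m_i|\dot\bq_i|^2+\sum_{i<j}m_im_jf(c_{ij})$, with $f(c)=c/\sqrt{1-c^2}$. We take $n\ge3$, $m_0=\Gamma m>0$, $m_1=\dots=m_n=m$, and
\[
\bq_0=(0,0,1),\qquad \bq_j=(r\cos(\omega t+\phi_j),\,r\sin(\omega t+\phi_j),\,z),\qquad \phi_j=2\pi j/n,
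\]
where $0<|z|<1$, $r=\sqrt{1-Z}$, and $Z=z^2$.

To each $j=1,\dots,n-1$ we attach the following quantities, omitting the index:
\begin{gather*}
\theta=\frac{\pi j}n,\qquad S=\sin\theta,\qquad u=\cos^2\theta,\qquad E=u+ZS^2,\qquad v=\frac uE,\\
w=\frac1{4SE^{3/2}},\qquad \beta=1+4u-3v,\qquad U_\ell=\frac{\sin\ell\theta}{S}.
\end{gather*}
A sum without limits runs over these $j$. Note that $Z\le E\le1$, $u\le v\le1$, and $\beta\le2$. With $\delta=z\,\partial/\partial z$,
\begin{equation}\label{delta}
\delta w=-3w(1-v),\qquad \delta(w\beta)=3w(1-v)(2v-\beta).
\end{equation}

Put $N=\sum w$. By symmetry, \eqref{motion} reduces to the balance of forces along a meridian, which reads $r^3\omega^2=m(N+\Gamma/z)$. We assume $\omega\neq0$. Thus $\Gamma$ is arbitrary if $z>0$, and $\Gamma<|z|N$ if $z<0$. We call the orbit \emph{stable} if it is spectrally stable, i.e.\ if the linearization in the rotating frame has all its eigenvalues on the imaginary axis, and \emph{unstable} otherwise.

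\begin{proposition}\label{dim}
A pyramidal orbit is stable in $\Sp^d$, $d\ge3$, if and only if it is stable in $\Sp^2$ and $z>0$.
\end{proposition}

\begin{proof}
At linear order, each coordinate normal to $\mathbb R^3$ decouples and satisfies $\ddot y=-\mathcal Ly$, where
\[
(\mathcal Ly)_i=|\dot\bq_i|^2y_i-\sum_{j\ne i}m_j(1-c_{ij}^2)^{-3/2}(y_j-c_{ij}y_i).
\]
This constant matrix is self-adjoint for the mass inner product and has negative off-diagonal entries. By the Perron--Frobenius theorem, its lowest eigenvalue is simple and is the only one with a positive eigenvector. The third component of \eqref{motion} shows that $(1,z,\dots,z)\in\ker\mathcal L$. So the lowest eigenvalue is $0$ if $z>0$ and negative if $z<0$.
\end{proof}

From now on we work in $\Sp^2$.

\section{The characteristic polynomial}

Define
\begin{align*}
A_\ell&=\sum w\,[1-2Z-U_\ell^2+Z(4-3/E)\cos^2\ell\theta],& C_\ell&=\sum wU_\ell^2\beta,\\
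B_\ell&=\sum w\,(4-3/E)\,U_\ell\cos\theta\cos\ell\theta,& K&=N+C_1,
\end{align*}
and
\[
\mu=\frac1{N+\Gamma/z},\quad q=\mu N,\quad p=1-q,\quad \kappa=\frac KN,\quad \sigma=\frac{nz}{2N},\quad k=q\kappa,\quad s=q\sigma.
\]
The masses enter only through $q$. As $\Gamma$ increases, $q$ goes from $1$ to $0$ if $z>0$, and from $1$ to $\infty$ if $z<0$. Since $Z/E=1-r^2v$,
\begin{equation}\label{A0}
A_0=r^2\sum w(3v-2)<N,\qquad A_0/r^2+K=4\sum wu>0.
\end{equation}
Finally, let
\begin{align}
D_\ell(\nu)&=(\nu^2+4Z-1+\mu A_\ell)(\nu^2+\mu C_\ell)-Z(2\nu+\mu B_\ell)^2,\label{D}\\
F(x)&=(x^2+s)R(x)+px\,[(1+4Z)x^2-2x+kZ],\label{F}
\end{align}
where $R(x)=x[(x-2)^2-4Z]+k[(1+Z)x-2r^2]$.

\begin{proposition}\label{crit}
A pyramidal orbit is stable if and only if $\mu A_0\le1$ and the polynomials $F$ and $D_\ell$, $2\le\ell\le n/2$, have only real roots. The first condition always holds if $z>0$, and it means $\Gamma\le|z|(N-A_0)$ if $z<0$.
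\end{proposition}

\begin{proof}
Use the rotating frame, with $\omega t$ as time. Let $\xi_j$ and $\eta_j/r$ be the changes in colatitude and longitude of body $j$. Let $\zeta\in\mathbb C$ be the horizontal position of the polar body, and write $\zeta e^{-\ii\phi_j}=\xi_j^0+\ii\eta_j^0$. For the pair $(i,i+j)$ of ring bodies, put $\xi_\pm=\xi_{i+j}\pm\xi_i$, $\eta_-=\eta_{i+j}-\eta_i$, and $P=zS\xi_++\eta_-\cos\theta$. Up to cubic terms,
\begin{align*}
c_{0j}&=z+r(\xi^0_j-\xi_j)+z\xi_j\xi_j^0+\eta_j\eta_j^0-\tfrac z2(\xi_j^2+|\zeta|^2),\\
c_{i,i+j}&=2E-1-2rSP+\tfrac12(S^2\xi_+^2-u\xi_-^2+\eta_-^2)-P^2.
\end{align*}
We have $f'=(1-c^2)^{-3/2}$, $f''=3c(1-c^2)^{-5/2}$, $1-(2E-1)^2=4r^2S^2E$, and $\mu\Gamma=pz$. So the quadratic part of the Lagrangian, divided by $m/2$, is
\begin{align*}
&\sum_{j=1}^n\big[\dot\xi_j^2+\dot\eta_j^2+4z\xi_j\dot\eta_j+(2Z-1)\xi_j^2\big]+\Gamma|\dot\zeta+\ii\zeta|^2\\
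&\quad+pz\sum_{j=1}^n\big[2z(\xi_j^0-\xi_j)^2+2\eta_j\eta_j^0-z(\eta_j^0)^2\big]\\
&\quad+\mu\sum_{i=1}^n\sum_{j=1}^{n-1}\frac w{4S^2}\big[(4-3/E)P^2+S^2\xi_+^2-u\xi_-^2+\eta_-^2\big].
\end{align*}
By cyclic symmetry, the modes $(\xi_j,\eta_j)=(X,\ii Y)e^{\ii(\ell\phi_j+\nu t)}$, $\ell\in\mathbb Z_n$, decouple, and the modes $\pm\ell$ are conjugate. The polar body occurs only for $\ell=\pm1$; for $\ell=1$ it has the form $(\xi^0_j,\eta^0_j)=(W,\ii W)e^{\ii(\phi_j+\nu t)}$. The equations of each mode have a real symmetric matrix, which we write as a quadratic form divided by $n$. The last line above contributes
\[
\mu\sum w\big[(4-3/E)(zX\cos\ell\theta-U_\ell Y\cos\theta)^2+(1-U_\ell^2)X^2+U_\ell^2Y^2\big].
\]
For $\ell\ne\pm1$, the other lines contribute $\nu^2(X^2+Y^2)-4z\nu XY+(2Z-1+2pZ)X^2$. The total is
\begin{equation}\label{Hl}
(\nu^2+4Z-1+\mu A_\ell)X^2-2z(2\nu+\mu B_\ell)XY+(\nu^2+\mu C_\ell)Y^2,
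\end{equation}
with determinant $D_\ell$. In particular, $D_0=\nu^2(\nu^2-1+\mu A_0)$.

For $\ell=1$, put $x=1-\nu$. The last line contributes $(k-2q)(Y-zX)^2+qY^2$, and the terms with the polar body give $\frac{2\Gamma}nx^2W^2+p[2Z(W-X)^2+2zYW-ZW^2]$. The total is
\begin{equation}\label{H}
\begin{split}
H(x)={}&x^2\big(X^2+Y^2+\tfrac{2\Gamma}nW^2\big)-2x(X^2-2zXY+Y^2)\\
&+k(Y-zX)^2+p(Y-2zX+zW)^2.
\end{split}
\end{equation}
Expanding, and using $pZ=2\Gamma s/n$, we get $\det H=\frac{2\Gamma}n\,xF(x)$. The orbit is stable exactly when all frequencies $\nu$ are real. The last assertion follows from \eqref{A0}.
\end{proof}

\begin{lemma}\label{count}
Suppose $K\ne0$, and let $\iota$ be the number of negative terms in the pair $(K,z)$. Counted with multiplicity, $F$ has exactly $\iota$ negative roots and at least $\iota+1$ positive ones.
\end{lemma}

\begin{proof}
As $p$ has the sign of $z$, the form $H(0)$ has index $\iota$. Its kernel is spanned by $(1,z,1)$, where $H'(0)=-2r^2<0$. So $H(x)$ has index $\iota$ for small $x<0$ and $\iota+1$ for small $x>0$. It is positive definite for large $|x|$, and $H'(x)$ is negative definite for $x<0$. It remains to count the zeros of the analytic eigenvalue branches of $H$.
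\end{proof}

We will use two other expressions for the quintic:
\begin{equation}\label{TQL}
F=x^5-4x^4+e_2x^3-e_3x^2+e_4x-e_5=-x^2T(x)+qxQ(x)-q^2L(x).
\end{equation}
Here $T=(1-x)^2(2-x)$, $Q=Q_2x^2+Q_1x+Q_0$, $L=L_0-L_1x$, and
\begin{gather*}
Q_2=\kappa(1+Z)+\sigma-1-4Z,\qquad Q_1=2-2\kappa r^2-4\sigma,\qquad Q_0=4\sigma r^2+\kappa Z,\\
L_0=2\sigma\kappa r^2,\qquad L_1=\kappa[\sigma(1+Z)-Z],\qquad e_2=5+qQ_2,\\
e_3=2kr^2+4s+2p,\qquad e_4=4sr^2+sk(1+Z)+pkZ,\qquad e_5=2skr^2.
\end{gather*}
In particular,
\begin{equation}\label{values}
Q(1)=(4Z-1)(\kappa-1-\sigma),\qquad F(2)=qZ[16\kappa-32+4\sigma(k-2)+2p\kappa].
\end{equation}

For $n=3$ there are no quartics to check. With $\tau=(1-2Z+3Z^2)/(1+3Z)$,
\begin{equation}\label{three}
\begin{gathered}
\kappa=\frac{9Z}{1+3Z},\qquad \sigma=\frac{3\sqrt3}{16}z(1+3Z)^{3/2},\qquad \frac{A_0}N=\frac{r^2(1-6Z)}{1+3Z},\\
Q_2=\sigma-\tau,\qquad Q_1=\frac{2(1-3Z)^2}{1+3Z}-4\sigma.
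\end{gathered}
\end{equation}
In this case we also need $h=4\sigma r^2/\kappa=r^2(1+3Z)^{5/2}/(4\sqrt3\,z)$. Its critical points are given by $Z=1/9$ and $Z=1/2$. Evaluating it there and at the endpoints, we find
\begin{equation}\label{h}
0.79<h<1.01\ \ \text{for }\tfrac15\le z\le\tfrac34,\qquad h<0.92\ \ \text{for }\tfrac15\le z\le\tfrac13.
\end{equation}

\section{Three limit problems}

We begin with the signs of two sums. For odd $n$, a star marks the value of a quantity at $j=(n-1)/2$. Thus $u_*=\sin^2(\pi/2n)$ is the least value of $u$, and $v_*$ is the least value of $v$.

\begin{lemma}\label{signs}
Let $n\ge4$ and $0<|z|\le1/2$.
\begin{itemize}
\item[(i)] If $n$ is even, then $C_2>0$.
\item[(ii)] If $n$ is odd and $C_2\le0$, then $v_*^{3/2}\beta_*<-1/3$, $v_*>1/2$, and $|z|<\tan(\pi/2n)$.
\item[(iii)] If $n$ is odd and $v_*\ge0.95$, then $K<0$. This also holds at $z=0$.
\end{itemize}
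\end{lemma}

\begin{proof}
We have $C_2=2\sum_{\theta<\pi/2}g$, where $g=4uw\beta=2v^{3/2}\beta/\sin2\theta$. At $z=0$, $g=4\cot2\theta$. By \eqref{delta}, $g$ increases with $Z$ as long as $2v>\beta$, that is, as long as $Z<4u/(1+4u)$. Beyond this value $g>0$, and it is reached with $Z\le1/4$ only if $u\le1/12$, when $\cot2\theta<0$. Hence $g>4\cot2\theta$ in all cases. For even $n$ the cotangents cancel, which proves (i).

For odd $n$, keep the last term and bound the others:
\[
\frac{C_2}2>g_*+4\sum_{i=2}^{(n-1)/2}(-1)^i\cot\frac{\pi i}n\ge\frac{2v_*^{3/2}\beta_*+2/3}{\sin(\pi/n)}.
\]
The last step is a direct check for $n=5$. For $n\ge7$ it follows from $\cot2y-\cot3y=\sin y/(\sin2y\sin3y)\ge1/(6\sin y)$, with $y=\pi/n$. This gives the first claim in (ii). As $-\beta_*<3v_*-1$, it forces $v_*>1/2$, which means $|z|<\tan(\pi/2n)$.

In (iii), all $v$ exceed $2/3$, and $4uw\le2/|\sin2\theta|$. Therefore
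\[
K=\sum w(4u+2-3v)\le\frac2{\sin(\pi/n)}\Big[n-1-\frac{v_*^{3/2}(3v_*-2)}{2u_*}\Big]<0,
\]
because $v_*^{3/2}(3v_*-2)>0.78$, whereas $2(n-1)u_*<0.77$ for odd $n\ge5$.
\end{proof}

\subsection{\bf Extreme mass ratios}

\begin{proposition}\label{light}
For fixed $z>0$, the orbit is unstable if $\Gamma$ is small. For fixed $z<0$, it is unstable if $\Gamma$ is close to its upper limit $|z|N$.
\end{proposition}

\begin{proof}
In the first case $F\to(x^2+\sigma)R$, with $\sigma>0$. In the second, $\mu\to\infty$, so we may assume $A_0\le0$. Then $K>0$ by \eqref{A0}, and so $L_1<0$. Thus $q^{-5/2}F(\sqrt q\,y)$ tends to $y(y^4+Q_2y^2+L_1)$, which has nonreal roots.
\end{proof}

\begin{proposition}\label{heavy}
There are numbers $0<a_n<\tan(\pi/2n)$ for odd $n$, numbers $1/2\le b_n<1$ for $n\ge6$, and a number $b_6'\in(b_6,1)$ with the following property. Let
\begin{equation}\label{In}
I_n=\begin{cases}(0,a_n),&n=3,5,\\ \varnothing,&n=4,\\ (b_6,b_6'),&n=6,\\ (0,a_n)\cup(b_n,1),&n\ge7\text{ odd},\\ (b_n,1),&n\ge8\text{ even}.\end{cases}
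\end{equation}
If $0<z<1$ and $z\ne1/2$, then for all large $\Gamma$ the orbit is stable when $z\in I_n$ and unstable when $z\notin\overline{I_n}$, locally uniformly in $z$. Moreover, $a_3<1/5$, and $b_n=1/2$ for large $n$.
\end{proposition}

\begin{proof}
As $\Gamma\to\infty$, we have $D_\ell\to\nu^2(\nu^2-1)$ and $F\to-x^2T$. The simple roots stay real. The double roots are resolved by the limits
\begin{gather*}
\mu^{-1}D_\ell(\sqrt\mu\,y)\to(4Z-1)C_\ell-y^2,\qquad q^{-1}F(1+\sqrt q\,y)\to Q(1)-y^2,\\
q^{-2}F(qy)\to-2y^2+Q_0y-L_0.
\end{gather*}
Put $K_\pm=2nzr^2/(1\mp r)^2$, so that $K_-<nz/2$ and $N^2(Q_0^2-8L_0)=Z^2(K-K_-)(K-K_+)$. For large $\Gamma$, the orbit is then stable if all the numbers
\begin{equation}\label{tests}
(4Z-1)C_\ell\ \ (2\le\ell\le \tfrac n2),\qquad(4Z-1)(C_1-\tfrac{nz}2),\qquad(K-K_-)(K-K_+)
\end{equation}
are positive, and unstable if one of them is negative.

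\emph{The case $z>1/2$.} Here $\beta\ge1+4u-12u/(1+3u)>1/4$, so $C_\ell>0$ and $C_1>K/5$. Both $z^3w$ and $\beta$ are nondecreasing in $z$. Hence
\[
\frac K{K_+}=\frac{z^3K}{2nr^2(1+r)^2}
\]
increases strictly to infinity. For each $n\ge3$, let $b_n=\inf\{z\ge1/2:K>K_+\}$. Since $K\ge\sum1/(4S)$, and this sum has order $n\log n$, we get $b_n=1/2$ for large $n$.

If $z<b_n$, then either $K_-<K<K_+$, or $C_1<K\le K_-<nz/2$. Both alternatives give instability. If $z>b_n$, the sign of $C_1-nz/2$ decides. It is positive when $Z\le2/3$, because then $C_1>K_+/5>nz/2$. For $Z\ge2/3$ we have $\beta\ge1+u(4u-1)/(2+u)>2/3$, so
\[
3(1-v)(2v-\beta)\le\tfrac38(2-\beta)^2<\beta.
\]
By \eqref{delta}, $C_1/z$ is strictly decreasing on $2/3\le Z\le1$.

At $z=1$, $C_1$ equals $\Sigma_n=\sum(2-S^2)/(4S)$, and we meet the planar condition of \cite{Moe}. The summand is convex in $\theta$. Writing $j/n$ as a convex combination of $j/(n+1)$ and $(j+1)/(n+1)$ gives $\Sigma_n\le\frac{n-1}n\Sigma_{n+1}$. As $\Sigma_6=2.721\ldots$ and $\Sigma_7=3.514\ldots$, we have $\Sigma_n>n/2$ exactly for $n\ge7$. This settles those $n$.

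For the others, take $r=2/5$, so that $z=z_0=\sqrt{21}/5$ and $K_+/(nz)=8/9$. To three decimals,
\[
\begin{array}{c|cccc} n&3&4&5&6\\ \hline K/(nz)&0.546&0.695&0.810&0.905\\ C_1/(nz)&0.292&0.388&0.463&0.525\end{array}
\]
For $n\le5$ we get $b_n>z_0$, and $C_1<nz/2$ on $[z_0,1)$, so every $z>1/2$ gives instability. For $n=6$ we get $b_6<z_0<b_6'<1$, where $b_6'$ is the zero of $C_1-3z$ in $(z_0,1)$.

\emph{The case $z<1/2$.} Even $n$ gives instability by Lemma \ref{signs}(i). For $n=3$ we have $z^3w<1/3$. Whenever this bound holds for all $j$,
\begin{equation}\label{Kplus}
z^3K\le3z^3N<n<z^3K_+.
\end{equation}
So only the sign of $K-K_-$ matters, since $K<K_-$ implies $C_1<nz/2$. The ratio $K_-/K=h/(1+r)^2$ decreases from infinity on $(0,1/5]$ and is less than $1$ on $[1/5,1/2)$, by \eqref{h}. It equals $1$ at a single point, $a_3$.

Let $n\ge5$ be odd. Yu and Zhu proved in \cite{YZ} that the Hessian of the potential of the equatorial $n$-gon with respect to the longitudes has $n-1$ negative eigenvalues, namely
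\begin{equation}\label{YZ}
C_\ell\big|_{z=0}=4\sum_{j=1}^{(n-1)/2}\frac{(1-\cos\ell\phi_j)\cos\phi_j}{\sin^3\phi_j}<0,\qquad1\le\ell\le n-1.
\end{equation}
For $0<z<\tan(\pi/2n)$, we have $Z<4u/(1+4u)$ for all $j$, so every $C_\ell$ increases strictly. By Lemma \ref{signs}(ii), there is $a_n'<\tan(\pi/2n)$ such that $\max_{2\le\ell\le n/2}C_\ell$ is negative on $(0,a_n')$ and positive on $(a_n',1/2)$. On $(0,a_n']$ we have $z^3w\le z/(2|\sin2\theta|)<1/3$, so \eqref{Kplus} applies. Also $K<K_-$ near $0$, by Lemma \ref{signs}(iii). It remains to show that $K-K_-$ has positive derivative at each of its zeros in $(0,a_n']$. Then $a_n$ is the only such zero, or $a_n'$ if there is none.

At a zero, $1/2<v_*<0.95$ by Lemma \ref{signs}. From \eqref{delta},
\[
\frac{dK}{dz}=\frac{3z}4\sum\frac S{E^{5/2}}(2v-1-\beta).
\]
The two terms with $u=u_*$ add up to
\[
\frac{3v_*^2\sqrt{1-v_*}}{2u_*^2}(2v_*-1-\beta_*)>\frac{\sqrt{v_*(1-v_*)}}{2u_*^2}>\frac1{10u_*^2}>\frac{n^4}{61}.
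\]
The expression $E(2v-1-\beta)=5u-(2+4u)(Z+r^2u)$ is concave in $u$ and positive at $u_*$ and at $1/2$. So negative terms have $u>1/2$, and each exceeds $-9z/2$. As $(n-3)\tan(\pi/2n)<\pi/2$, we obtain
\[
dK/dz>n^4/61-7.1>n/2>K_-/z\ge dK_-/dz.\qedhere
\]
\end{proof}

For $n=3$, the equation $K=K_-$ gives the value $a_3=0.03642\ldots$ found in \cite{DMPS}.

\subsection{\bf Odd rings near the equator}

\begin{proposition}\label{equator}
For odd $n$ there is $\eps_n>0$ with the following properties.
\begin{itemize}
\item[(i)] If $-\eps_n<z<0$, the orbit is stable if and only if $\Gamma\le|z|(N-A_0)$.
\item[(ii)] If $0<z<\eps_n$, there is $\Gamma_-(z)\in(0,\infty)$ such that the orbit is stable if and only if $\Gamma\ge\Gamma_-(z)$. As $z\to0$, the ratio $\Gamma_-(z)/z$ tends to $-K|_{z=0}$, which is zero for $n=3$ and positive for $n\ge5$.
\end{itemize}
\end{proposition}

\begin{proof}
Throughout, $|z|$ is small. At $z=0$, $A_0=N>A_\ell$ for $2\le\ell\le n/2$. Together with \eqref{YZ}, this shows that \eqref{Hl} is negative definite at $\nu=0$ whenever $0<\mu\le1/A_0$. Both its eigenvalues then change sign on each half-line, so $D_\ell$ has four real roots. Only $F$ needs attention.

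(i) For $n\ge5$ we have $K<0$, and Lemma \ref{count} gives five real roots. For $n=3$, the condition $\mu A_0\le1$ makes $p$ and $k$ of order $Z$. Then $F(0)>0$, $F(|z|)=4s|z|+O(|z|^3)<0$, $F(1)>0$, and $F(2)<0$. Again there are five real roots.

(ii) Let $\kappa_0\le0$ be the value of $\kappa$ at $z=0$. On $[0,1]$ we have $Q\ge3\sigma$, because $Q$ is concave, $Q_0\sim4\sigma$, and $Q(1)\to1-\kappa_0$. We also have $L\le\sigma^2/2$ there, since $L<0$ for $n\ge5$ and $L=O(z^3)$ for $n=3$. Put $x_0=q\sigma/2$. By \eqref{TQL} and \eqref{values}, $F(x_0)>0$, $F(1)>0$, and $F(2)<0$ for all $q\in(0,1)$. At $z=0$,
\begin{equation}\label{F0}
F=x^2(x-2)\big[(x-1)^2-q(1-\kappa_0)\big].
\end{equation}
So two roots are near $0$ and, by parity, exactly two roots exceed $1$.

Exactly one root lies below $x_0$. For $n\ge5$ this follows from Lemma \ref{count}, since $F=x(qQ-xT)-q^2L>0$ on $[0,x_0]$. For $n=3$ there are no negative roots, and $F'\ge e_4-2e_3x\ge q\sigma(4r^2-2)>0$ on $[0,x_0]$. Hence the orbit is stable exactly when $F(x)\le0$ for some $x\in(x_0,1)$.

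At such a point, $x^2T\ge q^2(3\sigma^2/2-L)>q^2L$. The inequality $x^2T>q^2L$ persists when $q$ decreases, and it says that $F(x)/q$ increases with $q$. So all smaller $q$ are stable too. By Propositions \ref{light} and \ref{heavy}, the stable set is $0<q\le q_+(z)$, with $0<q_+<1$.

If $q(1-\kappa_0)<1$, then \eqref{F0} is negative for small $x>0$, so this $q$ is stable for small $z$. If $1/(1-\kappa_0)<q<1$, then $s^{-1}F(\sqrt s\,y)\to-2[(1-q+q\kappa_0)y^2+q\kappa_0]$, which has nonreal roots. Thus $q_+\to1/(1-\kappa_0)$. Since $\Gamma=zN(1-q)/q$, the claim follows.
\end{proof}

\subsection{\bf Rings with many bodies}

For $1/2<z\le1$, $Z\ne3/8$, define
\begin{equation}\label{rho}
\chi_*=\begin{cases}4Z-1,&Z<3/8,\\ \frac19\big[16Z-3-\sqrt{(16Z-3)^2-9}\,\big],&Z>3/8,\end{cases}\qquad \rho(z)=\frac{7\zeta(3)\,z}{16\pi^3\chi_*},
\end{equation}
where $\zeta(3)=\sum_{j\ge1}j^{-3}$. The value $\rho(1)=0.435\ldots$ is Maxwell's constant.

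\begin{proposition}\label{many}
For all large $n$, every orbit with $z\le-1/2$ is unstable. Fix $z\in(1/2,1)$ with $Z\ne3/8$, and $\eps>0$. For all large $n$, the orbit is stable for every $\Gamma\ge(1+\eps)\rho(z)n^3$ and unstable for every $\Gamma\le(1-\eps)\rho(z)n^3$.
\end{proposition}

\begin{proof}
Let $M_\ell=\sum wU_\ell^2$. The following estimates are uniform in $\ell$ and in $Z\ge1/4$. We have $N\asymp n\log n$ and $\beta=2+O(S^2)$, so
\[
A_\ell=-M_\ell+O(N),\quad C_\ell=2M_\ell+O(N),\quad C_\ell\ge M_\ell/4,\quad B_\ell^2=O(NM_\ell),
\]
the last by the Cauchy--Schwarz inequality. Dominated convergence gives
\[
\frac{M_\ell}{n^3}=\mathcal M\Big(\frac\ell n\Big)+o(1),\qquad\mathcal M(y)=\frac1{2\pi^3}\sum_{j\ge1}\frac{\sin^2\pi jy}{j^3}.
\]
Since $\sum_{j\ge1}j^{-2}\sin jt>0$ on $(0,\pi)$, the function $\mathcal M$ increases on $[0,1/2]$ from $0$ to $7\zeta(3)/(16\pi^3)$.

The squares of the roots of $D_\ell$ add up to $2-2\mu(A_\ell+C_\ell)$. Taking $\ell=\lfloor n/2\rfloor$, we see that stability forces $\mu=O(n^{-3})$, and so $q\to0$. As $q>1$ for $z<0$, the first claim follows.

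For the second it suffices to consider sequences with $\mu n^3\to\lambda<\infty$. We must prove eventual stability if $\lambda\mathcal M(1/2)<\chi_*$, and eventual instability if $\lambda\mathcal M(1/2)>\chi_*$. Along any sequence of modes with $\mu M_\ell\to\chi$,
\[
D_\ell\to\nu^4-(1-\chi)\nu^2+2\chi(4Z-1-\chi).
\]
As a quadratic in $\nu^2$, the limit has discriminant $9\chi^2-(32Z-6)\chi+1$. So it has four simple real roots for $0<\chi<\chi_*$, and nonreal roots for $\chi$ slightly above $\chi_*$. This proves the instability, by the continuity of $\mathcal M$.

For stability, the case $\chi=0$ and the quintic remain. If $\chi=0$, then $D_\ell(0)=\mu C_\ell(4Z-1+o(1))-O(q\mu M_\ell)>0$ and $D_\ell(\pm1/2)<0$, so all roots are real. Finally, $(q,\kappa,\sigma)\to(0,3,0)$, whence $Q(1)\to2(4Z-1)>0$ and $Q_0^2-8L_0\to9Z^2>0$. The rescalings used for Proposition \ref{heavy} show that $F$ eventually has five real roots.
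\end{proof}

\section{Arbitrary masses and the main result}

\subsection{\bf An unstable band}

\begin{proposition}\label{band}
If $n\ge4$, $|z|\le1/2$, and $C_2>0$, the orbit is unstable for every $\Gamma$.
\end{proposition}

\begin{proof}
We may assume $\mu A_0\le1$. Write $D_2=(\nu^2-a)(\nu^2+c)-(2z\nu+b)^2$, where $a=1-4Z-\mu A_2$, $b=\mu zB_2$, and $c=\mu C_2>0$. We claim that
\begin{equation}\label{claim}
a\ge Z,\qquad\text{or}\qquad a>0\ \text{ and }\ |b|\le2a.
\end{equation}
Assume this, let $\nu$ be a real root, and put $y=2z\nu+b$. Then $\nu^2\ge a$, $y^2=(\nu^2-a)(\nu^2+c)$, and
\[
\tfrac12\nu D_2'(\nu)=\nu^2(2\nu^2+c-a)-2z\nu y=\nu^4+ac+by.
\]
If $a\ge Z$, the middle expression is positive, because $2\nu^2+c-a>2|y|$ and $|z|\le|\nu|$. In the other case the last expression is positive: $\nu^4+ac$ is at least $a(\nu^2+c)$ and exceeds $4a(\nu^2-a)$, so it exceeds $2a|y|$. Thus $\nu D_2'(\nu)>0$ at every real root. There is then only one root on each half-line, and it is simple. The other two roots are not real.

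To prove \eqref{claim}, note that $B_2=2\sum w(4u-3v)(2u-1)$ and
\[
A_2=-\sum w\Lambda,\qquad\Lambda=\Lambda_1+16Zu(1-u),\qquad\Lambda_1=(3v-2)(4u-r^2).
\]
Let first $Z\le1/8$. By \eqref{A0},
\[
(1-8Z)A_0-A_2=\sum\frac{4w}E\big[(u-2ZS^2)(u-2Zr^2)+4ZuS^2E\big].
\]
The two factors of the first product differ by $2Z(u-Z)$. If their signs are opposite, then $Z<u<1/4$, and the bracket is at least $-Z^2u^2+3Zu^2>0$. Hence $A_2\le(1-8Z)A_0$, which gives $a\ge4Z$.

Now let $1/8\le Z\le1/4$. Then
\[
\Lambda_1=\frac{4(1+2Z)}E\Big(u-\frac{2Z}{1+2Z}\Big)\Big(u-\frac{r^2}4\Big)
\]
is positive outside $J=[3/16,1/3]$. On $J$ we have $E\ge1/4$, so $\Lambda\ge-6(7/48)^2+39Z/16>0$. Thus $A_2<0$ and $a>1-4Z$, which suffices for $Z\le1/5$.

For $1/5\le Z\le1/4$ we have $4u/(1+3u)\le v\le5u/(1+4u)$. This gives $|4u-3v|\le1$. It also gives $\Lambda\ge|u-1/2|$, as follows:
\begin{itemize}
\item on $[0,2/15]$, $\Lambda\ge\frac{16}{23}(\frac34-4u)+\frac{208}{75}u>\frac12$;
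\item on $J$, $\Lambda\ge\frac{39}{80}-6(\frac7{48})^2>\frac5{16}$;
\item on the rest of $[2/15,1/2]$, $\Lambda\ge\frac{16}5u(1-u)>\frac{11}{30}$;
\item on $[1/2,1]$, $\Lambda\ge\frac25(4u-1)$.
\end{itemize}
Therefore $|zB_2|\le-2A_2$, and so $|b|\le2a$.
\end{proof}

\subsection{\bf Tetrahedral orbits above the equator}

\begin{proposition}\label{north}
Let $n=3$. There is $z_c\in(a_3,1/5)$ with the following properties.
\begin{itemize}
\item[(i)] For $0<z\le z_c$, the stable values of $\Gamma$ form a nonempty closed interval in $(0,\infty)$, bounded away from $0$. It is unbounded exactly when $z\le a_3$, and is a single point exactly when $z=z_c$.
\item[(ii)] For $z_c<z\le3/4$, the orbit is unstable for every $\Gamma$.
\item[(iii)] All orbits with $(\Gamma,z)$ near $(3840/1331,\sqrt{27/40})$ are stable.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: instability for $1/5\le z\le3/4$.} If all roots of $F$ are real, Newton's inequality gives $e_4^2\ge\frac52e_3e_5$, that is,
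\[
(Q_0+qL_1)^2-\tfrac52L_0(2-qQ_1)\ge0.
\]
The left side is convex in $q$, so it suffices to show that it is negative at $q=0$ and $q=1$. With $c=2\kappa r^2$, these two statements read
\[
(h+Z)^2<\tfrac52h,\qquad(5-\tau)^2<10c\,(1+2r^4/h).
\]
The first follows from \eqref{h} and $Z\le9/16$. For the second, use \eqref{h} and note that $\tau>0.29$, that $\tau$ decreases for $Z\le0.1$, and that $c$ is concave in $Z$. Bounding the factors by their endpoint values gives
\[
\begin{array}{c|cccc}Z&[0.04,0.05]&[0.05,0.1]&[0.1,1/3]&[1/3,9/16]\\ \hline \text{left side}<&17.8&19.1&22.2&22.2\\ \text{right side}>&18.2&20.5&23.4&22.7\end{array}
\]

\emph{Step 2: multiple roots for $0<z\le1/5$.} By \eqref{three}, $\kappa\le9/28$, $Z<\sigma<0.077$, $-1<Q_2<0$, $Q_1>1$, and $L_1>0$. Also $Q(1)>1/2>L(1)$, so $F(1)>0>F(2)$. Thus $F$ has roots $x_4\in(1,2)$ and $x_5>2$. Suppose the orbit is stable. The other three roots are positive, by Lemma \ref{count}, and their sum is less than $1$. So a double root is less than $1/2$, and a triple root is less than $1/3$. From \eqref{TQL},
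\begin{equation}\label{Theta}
qF_q+xF'-2F=\Theta:=x^3(1-x)(5-3x)+qx^2(Q_1+2Q_2x)+q^2L_1x.
\end{equation}
Hence $F_q>0$ at a multiple root.

\emph{Step 3: triple roots.} Let $x$ be a triple root. Since
\[
F''/2=(10x^3-24x^2+15x-2)+q(Q_1+3Q_2x)
\]
is positive on $[1/5,1/3]$, we have $x<1/5$. Put $\lambda=xF_q'/F_q$. By \eqref{Theta}, $\lambda=x\Theta'/\Theta$. This lies in $[1,3]$, as does the same ratio for each of the three positive terms of $\Theta$. Let $\delta$ act at fixed $q$ and $x$. We claim that
\begin{equation}\label{cusp}
\mathcal E_\lambda:=x\,\delta F'-\lambda\,\delta F>0.
\end{equation}
It suffices to check this for $\lambda=1$ and $\lambda=3$.

Put $\Pi=x_4x_5>2$. Then $e_5=x^3\Pi$ and $e_4=3x^2\Pi+x^3(4-3x)$, so
\[
3<xe_4/e_5<3+0.68/\Pi.
\]
Since $Z<\sigma$, we can write $e_4=4sr^2(1+\eps)$ with $0<\eps\le\kappa(1+Z)/(4r^2)<0.088$. Thus $xe_4/e_5=2(1+\eps)x/k$, and $1.37<x/k<1.67$. From $\delta s=(1+\kappa)s$ and $\delta k=(2-2\kappa/3)k$ we get
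\[
\delta e_2>0,\qquad3.2k<\delta e_3<4k+5.3s,\qquad\delta e_4<1.48e_4,\qquad\delta e_5\ge3e_5.
\]
For the third bound, note that $\delta\log$ of the first term of $e_4$ is at most $1.25$, and that of the other two terms is at most $4$. Consequently,
\begin{align*}
\frac{\mathcal E_1}{e_5}&=\frac{2x^3\delta e_2-x^2\delta e_3+\delta e_5}{e_5}>3-\frac{4k}{x\Pi}-\frac{2.65x^2}{kr^2}>3-1.46-0.93>0,\\
\frac{\mathcal E_3}{e_5}&=\frac{x^2\delta e_3-2x\,\delta e_4+3\delta e_5}{e_5}>\frac{1.9}\Pi-2.96\Big(3+\frac{0.68}\Pi\Big)+9>0.
\end{align*}

\emph{Step 4: counting intervals.} Fix $z_0\in(0,1/5]$. We describe the stable set near each point $(q_0,z_0)$, $0\le q_0\le1$. If $F$ has a nonreal root, as it does for $q_0=1$, or five simple real roots, nothing changes nearby. At a stable point with a double root, Step 2 shows that the stable set is locally one closed side of a graph $q=q(z)$.

At a triple root, factor $F=(y^3+\mathfrak ay+\mathfrak b)\,g$, where $y$ is a translate of $x$ and $g>0$. The differentials in the parameters satisfy $dF=g\,d\mathfrak b$ and $dF'=g\,d\mathfrak a+g'd\mathfrak b$ there. So $(\mathfrak b,z)$ are local coordinates, in which $\partial\mathfrak a/\partial z>0$ by \eqref{cusp}. The stable set is $4\mathfrak a^3+27\mathfrak b^2\le0$, and this function is locally convex in $\mathfrak b$. Its section at height $z$ is therefore an interval for $z<z_0$, a point for $z=z_0$, and empty for $z>z_0$.

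For $q_0=0$ and $z_0\ne a_3$, Proposition \ref{heavy} applies. For $z_0=a_3$, the roots near $1$ and $2$ are real for small $q>0$. The polynomial $q^{-2}F(qy)$ has at $q=0$ a double root $y>0$, which is a maximum, and its $q$-derivative there is $5y^3+Q_1y^2+L_1y>0$. So the stable set is locally $\{q>0,\ q\ge q(z)\}$, with $q(a_3)=0$.

By compactness, the stable values of $q$ at $z_0$ form finitely many intervals. For nearby $z$, each nondegenerate one continues to exactly one interval. Each isolated point continues to one interval for $z<z_0$ and disappears for $z>z_0$. No others appear. So the number of intervals is nonincreasing in $z$ and continuous from the left. It is $1$ for small $z$, by Proposition \ref{equator}, and $0$ at $z=1/5$, by Step 1. With Propositions \ref{light} and \ref{heavy}, this proves (i) and (ii).

\emph{Step 5.} At the point in (iii), $q=1/5$, $\kappa=243/121$, and $\sigma=35937/25600$. To five decimals, the values of \eqref{F} at $x=0,\ 0.3,\ 0.4,\ 0.6,\ 1$ are
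\[
-0.07330,\qquad0.00016,\qquad-0.00094,\qquad0.00036,\qquad-0.07312.
\]
So $F$ has five simple real roots.
\end{proof}

Part (iii) confirms the small stable island seen numerically in \cite{DMPS}. By (ii), it is separated from the equatorial region.

\subsection{\bf Tetrahedral orbits below the equator}

\begin{proposition}\label{south}
Let $n=3$ and $z<0$. The orbit is stable if and only if
\begin{equation}\label{disc}
\Gamma\le\frac{16|z|^3(5-3Z)}{\sqrt3\,(1+3Z)^{5/2}}\qquad\text{and}\qquad\operatorname{Disc}F\ge0.
\end{equation}
For $-1/3\le z<0$, the stable values of $\Gamma$ form an interval $(0,\Gamma_*(z)]$. It is empty exactly when $R(\sqrt{|\sigma|})=0$ for $q=1$.
\end{proposition}

\begin{proof}
The first inequality is $\mu A_0\le1$. By Lemma \ref{count}, $F$ has one negative root and at least two positive ones. Suppose that it also has a nonreal pair. Then its discriminant is negative, unless the two positive roots coincide at some $x$. In that case two eigenvalues of \eqref{H} vanish at $x$, so $H(x)$ has rank one. The vector $(1,2z,0)$ is orthogonal to its nonzero last column, and hence lies in its kernel. This gives $k=2x(1-x)\le1/2$ and $x=2r^2/(1+2Z)$. As $k>0$, we get $x<1$, so $Z>1/4$ and $k>\kappa>9/7$, a contradiction. This proves the criterion.

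For $|z|\le1/3$ we have $\kappa\le3/4$, $|\sigma|\le1/6$, and $|\sigma|(1-3Z)\ge Z$. Hence $L<0$ on $[0,1)$, and \eqref{values} gives $F(0)>0$, $F(1)>0>F(2)$ for all $q\ge1$. Moreover,
\[
F(1+y)=y^5+y^4+(qQ_2-1)y^3+[q(3Q_2+Q_1)-1]y^2+\cdots,
\]
with $Q_2<0$ and $3Q_2+Q_1\le|\sigma|-1<0$. By Descartes' rule, exactly two roots exceed $1$. So all roots are real exactly when $F\le0$ somewhere in $(0,1)$. On this interval $F/q$ increases strictly with $q$, so the stable set has the stated form. It is nonempty exactly when $F<0$ somewhere in $(0,1)$ for $q=1$. For that value, $F=(x^2+\sigma)R$, and each factor has one root in $(0,1)$. The condition holds unless these two roots coincide.
\end{proof}

The exceptional case is the resonance located at $z\approx-0.283959$ in \cite{DMPS}.

\subsection{\bf The main result}

Lemma \ref{signs} and the propositions above combine into the following statement. The height $z=1/2$, left out of Proposition \ref{heavy}, is covered by Propositions \ref{band} and \ref{north}.

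\begin{theorem}\label{main}
Consider a pyramidal relative equilibrium with $n\ge3$ equal masses at height $z$, $0<|z|<1$, and mass ratio $\Gamma>0$. Stability means spectral stability, in $\Sp^2$ unless stated otherwise.
\begin{enumerate}
\item The orbit is stable if and only if $\mu A_0\le1$ and the quintic \eqref{F} and the quartics \eqref{D}, $2\le\ell\le n/2$, have only real roots. It is stable in $\Sp^d$, $d\ge3$, if and only if, in addition, $z>0$.
\item Fix $z>0$. For all large $\Gamma$, the orbit is stable if $z$ lies in the set $I_n$ of \eqref{In}, and unstable if $z\notin\overline{I_n}$. This set is nonempty exactly when $n\ne4$.
\item For fixed $z>0$, the orbit is unstable if $\Gamma$ is small. For fixed $z<0$, it is unstable if $\Gamma$ is close to $|z|N$.
\item The orbit is unstable for every $\Gamma$ if $n$ is even and $|z|\le1/2$, or if $n\ge5$ is odd and $\tan(\pi/2n)\le|z|\le1/2$. For all large $n$, the same holds for $z\le-1/2$.
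\item Let $n$ be odd and $|z|<\eps_n$. For $z<0$, the orbit is stable exactly when $\Gamma\le|z|(N-A_0)$. For $z>0$, it is stable exactly when $\Gamma\ge\Gamma_-(z)$, where $\Gamma_-(z)/z\to-K|_{z=0}$ as $z\to0$.
\item Fix $z>1/2$ with $z^2\ne3/8$. As $n\to\infty$, the orbit is stable for $\Gamma\ge(\rho(z)+o(1))n^3$ and unstable for $\Gamma\le(\rho(z)-o(1))n^3$, with $\rho$ given by \eqref{rho}.
\item Let $n=3$. For each $z\in[-1/3,3/4]$, the stable values of $\Gamma$ form an interval, possibly empty, as described in Propositions \ref{north} and \ref{south}. For $0<z\le3/4$ it is nonempty exactly when $z\le z_c$, where $z_c<1/5$. There is a separate stable region with $z>3/4$. For all $z<0$, stability is equivalent to \eqref{disc}.
\end{enumerate}
\end{theorem}

\section{Conclusions and outlook}

Theorem \ref{main} decides the spectral stability of any given pyramidal orbit through explicit polynomials of degree at most five. It also shows how curvature changes Maxwell's picture. A heavy pole can stabilize the hexagon, odd rings acquire a stable zone near the equator, and the critical mass of a large ring jumps at $z^2=3/8$ and diverges at $z=1/2$.

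We have not determined the shape of the whole stable set. For $n=3$, the computations in \cite{DMPS} suggest that the island of Proposition \ref{north} is the only stable region with $z>3/4$. We do not prove this, nor do we count the stable regions with $z<-1/3$, where the description for small $\Gamma$ given in \cite{DMPS} complements our criterion. We also do not know whether the square, $n=4$, is unstable for all masses and heights. Finally, the nonlinear stability of the spectrally stable orbits remains open.

\end{document}
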